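# A short proof of the mean field limit theorem for open-loop stochastic differential games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lacker proved that approximate open-loop Nash equilibria of symmetric $n$-player stochastic differential games have subsequential limits, and that every limit is a weak solution of the mean field game. We give a short proof under his hypotheses, using only textbook facts. The density theorem for compatible controls, on which the original proof rests, is replaced by backward induction over finitely many deterministic controls. The same lemmas prove his converse theorem without its additional assumption.

## 1. Known results and what is new

The main theorem of Lacker [L, Theorem 2.6] allows common noise, degenerate volatilities, unbounded actions, coefficients that are only measurable in time, and asymmetric full-information strategies. Fischer [F] had earlier treated deterministic limits without common noise. See [CD] for a textbook account of the subject.

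Later compactness proofs cover interaction through controls [D1] and closed-loop equilibria [LL, D2, D3]. They assume nondegenerate noise, so they do not contain Lacker's theorem. At full generality, the simplest proof I know is the original one, with the streamlined treatment of its density step by Beiglböck and Lacker [BL].

That proof imports several results from Carmona, Delarue and Lacker [CDL]. We keep its outline of compactness, identification and deviation, and replace its machinery as follows.

| Ingredient of [L] | Replacement |
|---|---|
| Density of continuous adapted controls among compatible controls, and existence of an optimal control [CDL, Lemmas 3.11, 3.13, 3.17] | A finite backward induction (Proposition 4) |
| The $n$ auxiliary games in which one player is removed from the empirical measure | Not needed: the deviating player reads the equilibrium empirical measure |
| Aldous' criterion, the Kurtz–Protter theorem, stable convergence, and continuity of the solution map [CDL, Lemma 3.12] | One lemma based on Kolmogorov's criterion and Itô's isometry (Lemma 2) |
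| The compatibility lemma [CDL, Lemma 3.7], later corrected in [CDL′] | A variance bound of order $1/n$ |

The main observation is that we only need to match a competing control's *reward*. There is no need to reproduce its *law*.

Sections 3–5 are the complete proof of the main theorem. They use no result from the mean field game literature. Section 6 is a supplement which proves the converse [L, Theorem 2.11] without Lacker's Assumption B. That assumption requires $f$ to be continuous in the state and measure uniformly in the action, and it excludes examples such as $f=-(2+\sin x)|a|^{p'}$ with $a\in\mathbb R$.

The individual tools are classical. They include step approximation of controls (see [ET]), the fact that extraneous randomness does not help in finite-stage dynamic programming [B], and the mean-measure and variance arguments of McKean–Vlasov theory [S].

## 2. Setting and statements

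Write $\ell$ for the $p$-Wasserstein distance on $\mathcal P^p$ of any space. For $\nu\in\mathcal P^p(\mathbb R^d)$ put $|\nu|=(\int|z|^p\,d\nu)^{1/p}$.

The data are a horizon $T$, an action set $A$, an initial law $\lambda$, a drift $b(t,x,\nu,a)$, a volatility $\Sigma=(\sigma_0,\sigma)(t,x,\nu)$, and rewards $f(t,x,\nu,a)$ and $g(x,\nu)$. Lacker's assumption is in force throughout.

**Assumption A.**

1. $A$ is a nonempty closed subset of a Euclidean space.
2. $p'>p\ge1\vee p_\sigma$, $\ p'\ge2\ge p_\sigma\ge0$, and $\lambda\in\mathcal P^{p'}(\mathbb R^d)$.
3. The coefficients are jointly measurable, and continuous in $(x,\nu,a)$.
4. $b$ and $\Sigma$ are Lipschitz in $(x,\nu)$, uniformly in $(t,a)$, and
$$|b(t,0,\delta_0,a)|\le c_1(1+|a|),\qquad |\Sigma|^2\le c_1(1+|x|^{p_\sigma}+|\nu|^{p_\sigma}).$$
5. For some $c_2,c_3>0$, we have $|g|\le c_2(1+|x|^p+|\nu|^p)$ and
$$-c_2(1+|x|^p+|\nu|^p+|a|^{p'})\le f\le c_2(1+|x|^p+|\nu|^p)-c_3|a|^{p'}.$$

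A parenthesis in [L] also mentions subsets of Banach spaces. Our proof works whenever closed bounded subsets of $A$ are compact. Some such condition is necessary: if $A=\{e_n\}$ is orthonormal and $b=f=g=0$, the equilibria in which all $n$ players use $e_n$ are not tight.

Fix $a_0\in A$, which also denotes the constant control. Constants $C$ never depend on $n$.

### Spaces

Let $\mathcal C^k=C([0,T];\mathbb R^k)$, with $\|x\|_t=\sup_{s\le t}|x_s|$ and $\|x\|=\|x\|_T$.

For a measure $q=dt\,q_t(da)$ on $[0,T]\times A$ with Lebesgue first marginal, put $[q]_r=\int|a|^r\,dq$. Let $\mathcal V$ be the space of such measures with $[q]_p<\infty$, under the $p$-Wasserstein metric. For noise dimensions $m_0,m\ge1$, set
$$\mathcal X=\mathcal C^m\times\mathcal V\times\mathcal C^d,\qquad 
\Omega=\mathbb R^d\times\mathcal C^{m_0}\times\mathcal C^m\times\mathcal P^p(\mathcal X)\times\mathcal V\times\mathcal C^d .$$
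The coordinates of $\Omega$ are $(\xi,B,W,\mu,\Lambda,X)$, and we abbreviate
$$Z=(B,W),\qquad S=(\xi,B,W,\mu).$$
For $\mu\in\mathcal P^p(\mathcal X)$, let $\mu_t$ be the law of the state coordinate $x_t$, and put $\|\mu\|=(\int\|x\|^p\,d\mu)^{1/p}$.

We use the following $\sigma$-fields:

- $\mathcal F^\Lambda_t$ is generated by the restriction of $\Lambda$ to $[0,t]\times A$.
- $\mathcal F^{\mathcal X}_t$ is generated by $(W,\Lambda,X)$ up to time $t$.
- $\mathcal F^\mu_t$ is generated by the restriction of $\mu$ to $\mathcal F^{\mathcal X}_t$.
- $\mathcal F^S_t=\sigma(\xi,Z_{\cdot\wedge t})\vee\mathcal F^\mu_t$, and $\mathcal F^\Omega_t=\mathcal F^S_t\vee\mathcal F^{\mathcal X}_t$.

### The mean field game

A **system** is a random element $(S,\Lambda,X)$ of $\Omega$ on a complete filtered probability space with the following properties. All components are adapted, $Z$ is a Wiener process of the filtration, $X_0=\xi\sim\lambda$, $E[\Lambda]_p<\infty$, and
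$$dX_t=\int_A b(t,X_t,\mu_t,a)\,\Lambda_t(da)\,dt+\Sigma(t,X_t,\mu_t)\,dZ_t. \tag{1}$$
If the system has law $Q$, its reward is $J(Q)=E^Q\Gamma$, where
$$\Gamma=\int f(t,X_t,\mu_t,a)\,\Lambda(dt,da)+g(X_T,\mu_T).$$

The law of a system is a **weak MFG solution** if the following hold.

- **(W1) Independence.** $\xi$, $W$ and $(B,\mu)$ are independent.
- **(W2) Compatibility.** For each $t$, $\mathcal F^\Lambda_t$ and $S$ are conditionally independent given $\mathcal F^S_t$.
- **(W3) Consistency.** $\mu$ is the conditional law of $(W,\Lambda,X)$ given $(B,\mu)$.
- **(W4) Optimality.** No system satisfying (W1) and (W2), with the same law of $(B,\mu)$, has a larger reward.

These are Definitions 2.1 and 2.2 of [L]. There, (W2) is written with $\sigma(\Lambda_s:s\le t)$, which contains $\mathcal F^\Lambda_t$ up to null sets. The two fields agree for the predictable disintegration $\Lambda_t=\lim_k k\Lambda([t-1/k,t]\times\cdot)$, set to $\delta_{a_0}$ where this does not define a probability measure. We always use that version.

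### The finite games

An $n$-player **environment** is a complete filtered probability space carrying i.i.d. time-zero states $\xi^1,\dots,\xi^n\sim\lambda$ and a Wiener process $(B,W^1,\dots,W^n)$. The filtration is otherwise arbitrary.

A **control** is a progressive $\mathcal P(A)$-valued process $\beta$ with $E[\beta]_p<\infty$. For a profile of controls $\gamma=(\gamma^1,\dots,\gamma^n)$, the state $X^i[\gamma]$ solves (1) with initial state $\xi^i$, noise $(B,W^i)$, control $\gamma^i$ and measure
$$\hat\mu[\gamma]=\frac1n\sum_{j=1}^n\delta_{(W^j,\gamma^j,X^j[\gamma])}.$$
Each player thus defines a system, whose reward is denoted $J_i(\gamma)$.

The profile is an **$(\epsilon_1,\dots,\epsilon_n)$-Nash equilibrium** if $J_i(\gamma)\ge J_i(\gamma^{-i},\beta)-\epsilon_i$ for all $i$ and all controls $\beta$. A control is **strong** if it is Dirac-valued and progressive for the completed filtration of the initial states and noises. In a **strong equilibrium**, both the profile and the deviations are strong.

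Given profiles $\Lambda^n=(\Lambda^{n,1},\dots,\Lambda^{n,n})$, put
$$P_n=\frac1n\sum_{i=1}^n\operatorname{Law}\big(\xi^i,B,W^i,\hat\mu[\Lambda^n],\Lambda^{n,i},X^i[\Lambda^n]\big).$$

**Theorem 1** ([L, Theorem 2.6]). *For each $n$, let $\Lambda^n$ be an $\epsilon^n$-Nash equilibrium in any $n$-player environment, and suppose $\bar\epsilon_n=\frac1n\sum_i\epsilon^n_i\to0$. Then $(P_n)$ is relatively compact in $\mathcal P^p(\Omega)$, and every limit point is a weak MFG solution.*

**Theorem 2** ([L, Theorem 2.11], without Assumption B). *Let $P$ be a weak MFG solution. In any sequence of $n$-player environments there are strong $(\epsilon_n,\dots,\epsilon_n)$-Nash equilibria such that $\epsilon_n\to0$ and $P_n\to P$ in $\mathcal P^p(\Omega)$.*

### Textbook facts

Besides basic stochastic calculus and weak convergence [K], we use three facts.

**(F1)** On a complete separable metric space with base point $o$, convergence in $\mathcal P^p$ means weak convergence together with uniform integrability of $d(o,\cdot)^p$ [V, Theorem 7.12]. Hence a tight family with bounded $p'$-th moments is relatively compact in $\mathcal P^p$. In particular, the sets $\{q:[q]_{p'}\le k\}$ are compact in $\mathcal V$.

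**(F2)** Given $(S,\Lambda)$, the Lipschitz equation (1) has a pathwise unique solution. By Picard iteration, the solution is adapted to the completed filtration of $(S,\Lambda)$, and the law of $(S,\Lambda)$ determines the law of $(S,\Lambda,X)$.

**(F3)** Each canonical $\sigma$-field listed above is generated by bounded continuous functions. For $\mathcal F^\Lambda_t$, use $q\mapsto\int\varphi\,dq$ with $\varphi$ bounded, continuous and zero after time $t$. For $\mathcal F^\mu_t$, use $\mu\mapsto\int\varphi\,d\mu$ with $\varphi$ bounded, continuous and $\mathcal F^{\mathcal X}_t$-measurable.

This has two consequences under any probability $\rho$. The bounded continuous functions measurable for such a field are dense in its $L^2$ space. Also, the $\rho$-continuity sets in the field form a generating algebra, since $\{\psi<c\}$ is a continuity set whenever $\psi$ is continuous and $\rho(\psi=c)=0$.

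## 3. One controlled equation

**Lemma 1.** *Let $r\in\{p,p'\}$.*

*(a) Every system satisfies $E\|X\|^r\le C(1+E[\Lambda]_r+E\|\mu\|^r)$. Under (W3),*
$$E\|\mu\|^r\le E\|X\|^r\le C(1+E[\Lambda]_r).$$

*(b) Two systems on the same filtered space, with the same $(\xi,Z)$, satisfy*
$$E\|X-X'\|_t^{p'}\le C\int_0^tE\,\ell(\mu_s,\mu'_s)^{p'}ds+CE\|\Delta\|^{p'},$$
*where $\Delta_t=\int_{[0,t]\times A}b(s,X_s,\mu_s,a)\,(\Lambda-\Lambda')(ds,da)$.*

Theorem 1 uses (b) only with $\Lambda=\Lambda'$, in which case $\Delta=0$.

*Proof.* (a) We may assume $E[\Lambda]_r<\infty$. For a stopping time $\tau$, the Burkholder–Davis–Gundy (BDG) inequality gives
$$E\|X\|^r_{t\wedge\tau}\le C\Big(1+E[\Lambda]_r+E\int_0^{t\wedge\tau}(|X_s|^r+|\mu_s|^r)\,ds\Big).$$
For $r\ge2$ this uses linear growth and Jensen's inequality. For $r<2$ it uses $u^{r/2}\le1+u$ and $p_\sigma\le r$. Localization and Gronwall's lemma remove the term $|X_s|^r$, and $\tau=T$ then gives the first claim.

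Under (W3), take $\tau=T\wedge\inf\{t:|\mu_t|\ge k\}$, so that the remaining right side is finite. Since $\tau$ is a function of $\mu$, Jensen's inequality gives
$$E[1_{s<\tau}|\mu_s|^r]\le E\|X\|^r_{s\wedge\tau}.$$
Apply Gronwall's lemma again and let $k\to\infty$. Jensen's inequality also gives $E\|\mu\|^r\le E\|X\|^r$.

(b) Subtract the two equations. Apply BDG, the Lipschitz bounds and Jensen's inequality (recall $p'\ge2$), then localize and apply Gronwall's lemma. ∎

Call a sequence of systems **bounded** if $E\|\mu\|^{p'}+E[\Lambda]_{p'}$ is bounded along it.

**Lemma 2.** *Let $Q_n$ be the laws of a bounded sequence of systems.*

*(a) The laws of $(\Lambda,X)$ are tight.*

*(b) If $Q_n\to Q$ weakly, then $Q$ is the law of a system and $\limsup J(Q_n)\le J(Q)$.*

*(c) Let $Q$ be the law of a system. Suppose that the $(S,\Lambda)$-marginals of $Q_n$ converge weakly to that of $Q$, and that $E^{Q_n}[\Lambda]_{p'}\to E^Q[\Lambda]_{p'}$. Then $Q_n\to Q$ weakly and $J(Q_n)\to J(Q)$.*

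*Proof.* Put $N=1+\|X\|^p+\|\mu\|^p$ and $\kappa=p'/p>1$. By Lemma 1, $E^{Q_n}N^\kappa$ is bounded, so $N$ is uniformly integrable.

(a) The controls are tight by (F1). The drift part of $X$ has derivative bounded in $L^{p'}(dt\otimes Q_n)$, so its Hölder norm of order $1-1/p'$ is bounded in probability. Since $|\Sigma|^2\le CN$, BDG shows that the martingale part $M$ satisfies
$$E|M_t-M_s|^{2\kappa}\le C|t-s|^\kappa .$$
Kolmogorov's tightness criterion applies.

(b) We first record a deterministic fact. Let $u(s,x,\nu,a)$ be measurable, continuous in $(x,\nu,a)$, and satisfy $|u|\le C(1+|x|^p+|\nu|^p+|a|^p)$. Then
$$(t,\omega)\longmapsto\int_{[0,t]\times A}u(s,X_s,\mu_s,a)\,\Lambda(ds,da)\quad\text{is continuous on }[0,T]\times\Omega. \tag{2}$$
Indeed, along a convergent sequence $(t_k,\omega_k)$, the function $N$ is bounded and $|a|^p$ is uniformly integrable for the measures $\Lambda(\omega_k)$. So we may multiply $u$ by a continuous, compactly supported cutoff in $a$. The integrands, including the factor $1_{[0,t_k]}$, then converge in $L^1([0,T];C_0(A))$ by dominated convergence. The measures $\Lambda(\omega_k)$ act on this space with norm at most one, and they converge on its dense subspace of continuous functions. This proves (2).

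*The limit is a system.* The conditions $X_0=\xi\sim\lambda$ and the moment bounds pass to $Q$. By (F3), so does the independence of $Z_{\cdot\vee t}-Z_t$ from $\mathcal F^\Omega_t$. Thus $Z$ is a Wiener process for this filtration.

To obtain (1), define on $\Omega$
$$M_t=X_t-\xi-\int_{[0,t]\times A}b(s,X_s,\mu_s,a)\,\Lambda(ds,da),\qquad H_t=\Sigma(t,X_t,\mu_t).$$
Let $K$ be a step process whose value on each interval $(s_j,s_{j+1}]$ is a bounded continuous $\mathcal F^\Omega_{s_j}$-measurable function. Itô's isometry gives
$$E^{Q_n}\Big|M_t-\int_0^tK\,dZ\Big|^2=E^{Q_n}\int_0^t|H_s-K_s|^2ds .$$
Both random variables are nonnegative continuous functions on $\Omega$, and the one on the right is at most $C_KN$. So the same relation holds under $Q$ with "$\le$". By (F3), such processes $K$ approximate $H$ in $L^2(dt\otimes Q)$. Hence $M=\int H\,dZ$ under $Q$, which is (1).

*The reward.* Define $\Gamma_k$ by replacing $f$ with $f\vee(-k)$ in $\Gamma$. It is continuous by (2), and $|\Gamma_k|\le C_kN$. Therefore
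$$\limsup_n J(Q_n)\le E^Q\Gamma_k,$$
and the right side decreases to $J(Q)$ as $k\to\infty$.

(c) The sequence is tight by (a), and its only limit point is $Q$ by (b) and (F2). The preceding paragraph used only the upper bound on $f$ and the bound on $|g|$, so it also applies to the pair $(-f-c_2|a|^{p'},-g)$. Since $E^{Q_n}[\Lambda]_{p'}\to E^Q[\Lambda]_{p'}$, this gives $\liminf J(Q_n)\ge J(Q)$. ∎

## 4. Finitely many decisions suffice

A **menu** consists of a grid $t_j=jh$, where $h=T/L$, and a finite set $\mathsf M$ of $p'$-integrable Borel functions $[0,h)\to A$. A word $y=(y_0,\dots,y_{L-1})\in\mathsf M^L$ defines a Dirac-valued control $q^y\in\mathcal V$, which plays $y_j(t-t_j)$ on the block $[t_j,t_{j+1})$.

**Lemma 3.** *Let $\Lambda$ be a random element of $\mathcal V$ with $E[\Lambda]_{p'}<\infty$. There are menus and random words $\theta^k$ such that*
$$E\,d_{\mathcal V}(q^{\theta^k},\Lambda)^{p'}\to0,\qquad [q^{\theta^k}]_{p'}\to[\Lambda]_{p'}\ \text{ in }L^1.$$
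*The letter $\theta^k_0$ is deterministic, and $\theta^k_j$ is $\mathcal F^\Lambda_{t_{j-1}}$-measurable for $j\ge1$.*

The one-step delay in the measurability is needed only for Theorem 2.

*Proof.* Write $\ell'$ for the $p'$-Wasserstein distance. Put
$$\pi_0=\pi_1=\delta_{a_0},\qquad \pi_j=h^{-1}\Lambda([t_{j-2},t_{j-1})\times\cdot)\quad(j\ge2).$$
Since $\mathcal P^{p'}(A)$ is separable, there is a finitely valued Borel function $\pi'_j$ of $\pi_j$ with $E\,\ell'(\pi_j,\pi_j')^{p'}\le h$. Take $\pi'_j=\pi_j$ for $j=0,1$. Represent each of the finitely many values as the distribution of a Borel function $[0,h)\to A$ under normalized Lebesgue measure. This defines $\mathsf M$ and $\theta_j$.

Transport block $j-2$ of $\Lambda$ to block $j$ of $q^\theta$, coupling the actions optimally. Transport the last two blocks of $\Lambda$ to the first two blocks of $q^\theta$. This gives
$$E\,\ell'(q^\theta,\Lambda)^{p'}\le C\Big(h^{p'}+h+E\int_{[T-2h,T]\times A}|a|^{p'}d\Lambda\Big),$$
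which tends to zero with $h$. Both conclusions follow, since $d_{\mathcal V}\le C\ell'$ and $q\mapsto[q]_{p'}^{1/p'}$ is $\ell'$-Lipschitz. ∎

**Proposition 4.** *Consider a system that satisfies (W2) and $E\|\mu\|^{p'}<\infty$, and whose reward exceeds a real number $c$. Let $\rho$ be the law of $S$. Then there are a menu and an $\mathsf M^L$-valued function $\phi$ on the state space of $S$ such that:*

- *each $\phi_j$ is $\mathcal F^S_{t_j}$-measurable and $\rho$-a.e. continuous;*
- *the system with the same $S$ and with control $q^{\phi(S)}$ has reward greater than $c$.*

*Proof.* The reward is not $-\infty$, so Assumption A.5 and Lemma 1 give $E[\Lambda]_{p'}<\infty$. By Lemmas 3 and 2(c), some control $q^\theta$ earns more than $c$, where each $\theta_j$ is $\mathcal F^\Lambda_{t_j}$-measurable.

For a fixed word $y$, let $G_y$ be the payoff $\Gamma$ of the deterministic control $q^y$. It is an integrable function of $S$, by (F2) and Lemma 1. If $\eta$ is any adapted random word, pathwise uniqueness shows that the states controlled by $q^\eta$ and $q^y$ agree up to the first $t_j$ with $\eta_j\ne y_j$. Hence $q^\eta$ earns exactly $EG_\eta$.

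Define integrable functions of $S$ by backward induction:
$$V_L(y)=G_y,\qquad V_j(y)=\max_{v\in\mathsf M}E\big[V_{j+1}(y,v)\,\big|\,\mathcal F^S_{t_j}\big]\quad(y\in\mathsf M^j).$$
By (W2), these conditional expectations do not change if we also condition on $\mathcal F^\Lambda_{t_j}$. That field determines $\theta_0,\dots,\theta_j$, so
$$EV_{j+1}(\theta_0,\dots,\theta_j)\le EV_j(\theta_0,\dots,\theta_{j-1}).$$
Now choose $\phi_j$, successively, to be the first maximizing letter $v$ for $y=(\phi_0,\dots,\phi_{j-1})$. For $\phi$, the corresponding inequalities are equalities. Therefore
$$EG_{\phi(S)}=EV_0\ge EG_\theta>c .$$

Finally, use (F3) to approximate the level sets of each $\phi_j$ by a partition into $\rho$-continuity sets from $\mathcal F^S_{t_j}$. This makes $\phi$ a.e. continuous and changes it on a set of arbitrarily small probability. The strict inequality survives because $\max_y|G_y|$ is integrable. ∎

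## 5. Proof of Theorem 1

Adjoin to each environment an independent index $I$, uniform on $\{1,\dots,n\}$ and known at time zero. The players' controls do not use $I$. For any profile $\gamma$, the tuple
$$(\xi^I,B,W^I,\hat\mu[\gamma],\gamma^I,X^I[\gamma])$$
is a system, and it satisfies (W3) exactly. For $\gamma=\Lambda^n$ its law is $P_n$.

Apply Lemma 1(a) first to player $I$ and then to player $i$. For $r\in\{p,p'\}$ this gives
$$E\|\hat\mu[\gamma]\|^r\le C(1+E[\gamma^I]_r),\qquad E\|X^i[\gamma]\|^r\le C(1+E[\gamma^i]_r+E[\gamma^I]_r). \tag{3}$$

### Step 1: compactness

Put $k_i=\frac1n\sum_{j\ne i}E[\gamma^j]_p$. By (3), Assumption A.5 and Young's inequality,
$$J_i(\gamma)\le C(1+k_i)-\tfrac{c_3}{2}E[\gamma^i]_{p'},\qquad J_i(\gamma^{-i},a_0)\ge-C(1+k_i). \tag{4}$$
Use the Nash inequality against $a_0$ and average over $i$ to obtain
$$E[\Lambda^{n,I}]_{p'}\le C\big(1+\bar\epsilon_n+E[\Lambda^{n,I}]_p\big)<\infty .$$
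Since $p<p'$, Hölder's inequality bounds the left side uniformly in $n$. With (3), this shows that the systems with laws $P_n$ form a bounded sequence.

By Lemmas 1 and 2(a), the laws of $(W,\Lambda,X)$ under $P_n$ are tight and have bounded $p'$-th moments. So there is a function $\Phi:\mathcal X\to[0,\infty]$ with compact sublevel sets such that $\Phi\ge d(o,\cdot)^{p'}$ and
$$\sup_nE^{P_n}\int\Phi\,d\mu=\sup_nE^{P_n}\Phi(W,\Lambda,X)<\infty .$$
The sets $\{\mu:\int\Phi\,d\mu\le k\}$ are relatively compact in $\mathcal P^p(\mathcal X)$ by (F1). Markov's inequality therefore shows that the laws of $\mu$ are tight. Also $\ell(\mu,\delta_o)^{p'}\le\int\Phi\,d\mu$.

Thus $(P_n)$ is tight with bounded $p'$-th moments, and so it is relatively compact in $\mathcal P^p(\Omega)$.

Pass to a subsequence along which $P_n\to P$. By Lemma 2(b), $P$ is the law of a system, and by Fatou's lemma $E^P\|\mu\|^{p'}<\infty$.

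### Step 2: consistency, independence and compatibility

For bounded continuous $\psi$ and $\varphi$, the identity
$$E\big[\psi(B,\mu)\varphi(W,\Lambda,X)\big]=E\Big[\psi(B,\mu)\int\varphi\,d\mu\Big]$$
passes from $P_n$ to $P$. This is (W3).

Now let $\varphi$ also be $\mathcal F^{\mathcal X}_t$-measurable. Let $\chi$ be a bounded continuous function of $W_{\cdot\vee t}-W_t$ with mean zero. In the $n$-player game, the $n$ variables $\varphi(W^i,\Lambda^{n,i},X^i)\chi(W^i)$ are orthogonal, as one sees by conditioning on the information at time $t$. Hence
$$E^{P_n}\Big(\int\varphi\chi\,d\mu\Big)^2\le C/n,$$
and so $\int\varphi\chi\,d\mu=0$ holds $P$-a.s. By (W3), $E^P[\psi(B,\mu)\varphi\chi]=0$. In view of (F3), this says that under $P$
$$W_{\cdot\vee t}-W_t\ \text{ is independent of }\ \sigma(B,\mu)\vee\mathcal F^{\mathcal X}_t. \tag{5}$$

The law of large numbers gives $\mu_0=\lambda$ a.s., so $\xi$ is independent of $(B,\mu)$ by (W3). Together with (5) at $t=0$, this proves (W1).

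For bounded $\mathcal F^{\mathcal X}_t$-measurable $\zeta$, the variable $E[\zeta\mid B,\mu]=\int\zeta\,d\mu$ is $\mathcal F^\mu_t$-measurable. Thus $\mathcal F^{\mathcal X}_t$ and $(B,\mu)$ are conditionally independent given $\mathcal F^\mu_t$. They remain so when the $\mathcal F^{\mathcal X}_t$-measurable pair $(\xi,W_{\cdot\wedge t})$ is added to the conditioning. Using (5) for the first equality, we get
$$E[\zeta\mid S]=E[\zeta\mid B,\mu,\xi,W_{\cdot\wedge t}]=E[\zeta\mid\mathcal F^\mu_t,\xi,W_{\cdot\wedge t}].$$
The right side is $\mathcal F^S_t$-measurable, which proves (W2).

### Step 3: optimality

Take a competing system as in (W4), and suppose its reward exceeds a real number $c$. It suffices to show that $J(P)>c$.

By (W1), the competitor's $S$ has the same law $\rho$ as under $P$. Let $\phi$ be given by Proposition 4. Write $\mu^n=\hat\mu[\Lambda^n]$ and $X^j=X^j[\Lambda^n]$, and give player $i$ the deviation
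$$\beta^i=q^{\phi(\xi^i,B,W^i,\mu^n)}.$$
This is an admissible control, because the *equilibrium* measure $\mu^n$ is a fixed adapted object in the environment. Moreover, $[\beta^i]_{p'}$ is bounded by a constant depending only on the menu. Constants below may depend on the menu.

Let $X^{j,i}$ be the state of player $j$ when player $i$ alone deviates. Put
$$\mu^{n,i}=\frac1n\sum_j\delta_{(W^j,\Lambda^{n,j},X^{j,i})},\qquad D_i(t)=\frac1n\sum_jE\|X^{j,i}-X^j\|_t^{p'} .$$
Keeping the old controls in $\mu^{n,i}$ is harmless, since only its state marginal enters the dynamics and rewards.

By (3), $D_i$ is finite. Matching atoms gives $E\,\ell(\mu^{n,i}_s,\mu^n_s)^{p'}\le D_i(s)$. Apply Lemma 1(b) to the terms $j\ne i$, and (3) to the term $j=i$:
$$D_i(t)\le C\int_0^tD_i(s)\,ds+\frac Cn\big(1+E[\Lambda^{n,i}]_{p'}\big).$$
Gronwall's lemma and Step 1 now give
$$E\,\ell(\mu^{n,I},\mu^n)^{p'}\le\frac1n\sum_iD_i(T)\le\frac Cn. \tag{6}$$

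Consider the bounded sequence of systems $(\xi^I,B,W^I,\mu^{n,I},\beta^I,X^{I,I})$. Since $\phi$ is $\rho$-a.e. continuous, the continuous mapping theorem and (6) show that the first five components converge in law to $(S,q^{\phi(S)})$. The numbers $E[\beta^I]_{p'}$ converge to $E[q^{\phi(S)}]_{p'}$ because there are finitely many words.

By Lemma 2(c), the rewards of these systems converge to the reward of $q^{\phi(S)}$, which exceeds $c$. Lemma 2(b) and the Nash inequalities therefore give
$$J(P)\ \ge\ \limsup_n\frac1n\sum_iJ_i(\Lambda^n)\ \ge\ \lim_n\Big(\frac1n\sum_iJ_i(\Lambda^{n,-i},\beta^i)-\bar\epsilon_n\Big)\ >\ c .$$
This proves (W4), and with it Theorem 1. ∎

**Remark.** All the deviations used are Dirac-valued, and they are strong whenever $\Lambda^n$ is strong. So the proof applies directly to the strict and strong equilibria of [L], without the comparison of equilibrium notions in [L, Proposition 2.4].

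## 6. Supplement: proof of Theorem 2

As in [L], we start from conditionally independent copies of the solution. We then encode the randomness they require in the Brownian motion of player $n$, revealing it only when it is needed. For related uses of noise or a common signal as a randomizing device, see [CDL, D2, LL].

Let $P$ be a weak MFG solution, and let $\rho$ be the law of $S$ under $P$. By Lemma 1(a), $E\|\mu\|^p\le E\|X\|^p<\infty$. Comparison with $a_0$ gives $J(P)>-\infty$. Hence $[\Lambda]_{p'}$ is integrable, and by Lemma 1(a) so are $\|X\|^{p'}$ and $\|\mu\|^{p'}$.

### Step 1: an infinite population

Take $(B,\mu)$ with its law under $P$. Independently, take i.i.d. copies $(\xi^i,W^i)$ of $(\xi,W)$. Put $S^i=(\xi^i,B,W^i,\mu)$ and $\mathbf S=(S^i)_{i\ge1}$. Given $\mathbf S$, draw the pairs $(\Lambda^i,Y^i)$ independently from $P((\Lambda,X)\in\cdot\mid S=S^i)$.

Each $(S^i,\Lambda^i,Y^i)$ has law $P$. Given $(B,\mu)$, the triples $(W^i,\Lambda^i,Y^i)$ are i.i.d. with law $\mu$.

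Add independent uniform variables $R_1,R_2,\dots$ on $[0,1)$. Let $\mathcal G_t$ be the completed $\sigma$-field generated by all the $R_j$, $\mathcal F^{S^i}_t$ and $\mathcal F^{\Lambda^i}_t$. For bounded $\mathcal G_t$-measurable $\zeta$, the variable $E[\zeta\mid\mathbf S]$ is $\bigvee_i\mathcal F^{S^i}_t$-measurable. This follows from (W2) for products, and in general by a monotone class argument.

Consequently $(B,W^1,W^2,\dots)$ is a $\mathcal G$-Wiener process, and by (F2) each $(S^i,\Lambda^i,Y^i)$ is a system for $\mathcal G$. Integrating out the other players' noises and initial states also shows that
$$E[\zeta\mid S^i]\ \text{ is }\mathcal F^{S^i}_t\text{-measurable}. \tag{7}$$

### Step 2: the strategies

Fix $n$. The $n$-th approximation in Lemma 3 is a Borel function of the control. Apply it to each $\Lambda^i$ with $i<n$, and call the result $\Lambda^{n,i}$.

Let $\Theta_j$ be the vector of their $j$-th letters, and let $\Theta_L$ be constant. Then $\Theta_0$ is deterministic, and for $j\ge1$ the vector $\Theta_j$ is finitely valued and $\mathcal G_{t_{j-1}}$-measurable. Put
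$$\Xi=(\xi^1,\dots,\xi^n,B,W^1,\dots,W^{n-1}).$$

We construct $\mathcal G_{t_{j-1}}$-measurable variables $U_j$, for $j=1,\dots,L$ in turn. Divide $[0,1)$ into consecutive intervals, one for each value $\vartheta$ of $\Theta_j$, with lengths
$$\Pr(\Theta_j=\vartheta\mid\Xi,U_1,\dots,U_{j-1}).$$
These lengths depend on $\Xi$ only up to time $t_{j-1}$, because its later increments are independent of $\mathcal G_{t_{j-1}}$. Let $U_j$ be the point at relative position $R_j$ in the interval labelled $\Theta_j$.

Then $U_j$ is uniform and independent of $(\Xi,U_1,\dots,U_{j-1})$. Moreover, $\Theta_j$ can be recovered from $U_1,\dots,U_j$ and from $\Xi$ up to time $t_{j-1}$.

Every nonatomic Borel probability on a Polish space is Borel isomorphic to Lebesgue measure on $[0,1]$ [Ke, Theorem 17.41]. Use this to turn $U_j$ bijectively into a path of Brownian increments on $[t_{j-1},t_j]$. Concatenating these paths gives an $m$-dimensional process $\hat W$ that has Wiener law, is independent of $\Xi$, and is $\mathcal G$-adapted.

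So $(\Xi,\hat W)$, with its own completed filtration, is an $n$-player environment. In it, each $\Lambda^{n,i}$ with $i<n$ is a strong control, and every strong control is $\mathcal G$-adapted.

Let $\Lambda^{n,n}$ be a $1/n$-best response of player $n$ among strong controls. By (4), it exists and $E[\Lambda^{n,n}]_{p'}\le C$. Strong controls are functions of the initial states and noises, so they transfer to any environment with the same laws and rewards. It therefore suffices to work in this one.

### Step 3: convergence of the empirical measure

Choose any sequence $i=i_n<n$, and any strong controls $\beta_n$ with $\sup_nE[\beta_n]_{p'}<\infty$. Put $\gamma=(\Lambda^{n,-i},\beta_n)$. We claim that
$$E\,\ell(\hat\mu[\gamma],\mu)^{p'}\to0. \tag{8}$$

Let $\bar\mu^n$ be the empirical measure of $(W^j,\Lambda^j,Y^j)_{j\le n}$. By the conditional law of large numbers, $\ell(\bar\mu^n,\mu)\to0$ a.s. Averages of identically distributed integrable variables are uniformly integrable, so also $e_n:=E\,\ell(\bar\mu^n,\mu)^{p'}\to0$.

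For $j\notin\{i,n\}$, compare $Y^j$ with $X^j[\gamma]$ using Lemma 1(b) in the filtration $\mathcal G$. The error $\delta_n=E\|\Delta\|^{p'}$ does not depend on $j$, and it tends to zero. Indeed, $\|\Delta\|\to0$ in probability by (2) and Lemma 3, while
$$\|\Delta\|^{p'}\le C\big(1+\|Y^j\|^{p'}+\|\mu\|^{p'}+[\Lambda^j]_{p'}+[\Lambda^{n,j}]_{p'}\big)$$
is uniformly integrable.

Using (3) for the two remaining players, we find that $D(t)=\frac1n\sum_jE\|X^j[\gamma]-Y^j\|_t^{p'}$ satisfies
$$D(t)\le C\int_0^tD(s)\,ds+C(e_n+\delta_n+1/n).$$
Hence $D(T)\to0$. Matching atoms gives
$$E\,\ell(\hat\mu[\gamma],\bar\mu^n)^{p'}\le C\big(D(T)+E\,d_{\mathcal V}(\Lambda^{n,1},\Lambda^1)^{p'}+1/n\big)\to0,$$
which proves (8).

### Step 4: convergence and the Nash property

Let $Q_n$ be the law of player $i_n$'s system under $\gamma$. These systems form a bounded sequence.

First take $\beta_n=\Lambda^{n,i_n}$. By (8) and Lemmas 3 and 2(c), $Q_n\to P$ weakly and
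$$J_{i_n}(\Lambda^n)\to J(P). \tag{9}$$
The sequence $i_n<n$ was arbitrary and player $n$ has weight $1/n$, so $P_n\to P$ weakly. The $p'$-th moments are bounded, so the convergence holds in $\mathcal P^p(\Omega)$.

Next let $i_n<n$ be a player with the largest possible gain from a strong deviation, and let $\beta_n$ be a $1/n$-best strong response. Its $p'$-th moments are bounded by (4). By (8) and Lemma 2(a), the sequence $(Q_n)$ is tight.

Any limit point $Q$ is the law of a system. By (8), its $(S,\Lambda)$-marginal is the limit of the laws of $(S^{i_n},\beta_n)$ along the same subsequence. In particular $S\sim\rho$ under $Q$, so (W1) holds.

To check (W2), let $\varphi$ be bounded, continuous and $\mathcal F^\Lambda_t$-measurable. Let $\psi$ be a bounded Borel function of $S$ with $E^\rho[\psi\mid\mathcal F^S_t]=0$. Since $\beta_n$ is $\mathcal G$-adapted, (7) gives
$$E[\varphi(\beta_n)\psi(S^{i_n})]=0 .$$
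Every $S^{i_n}$ has law $\rho$, so approximating $\psi$ in $L^1(\rho)$ by bounded continuous functions lets us pass to the limit. Thus $E^Q[\varphi(\Lambda)\psi(S)]=0$, which is (W2) by (F3).

Optimality of $P$ now gives $J(Q)\le J(P)$ for every limit point $Q$. By Lemma 2(b),
$$\limsup_nJ_{i_n}(\Lambda^{n,-i_n},\beta_n)\le J(P).$$
Together with (9), this shows that the largest gain available to any player $i<n$ tends to zero. Player $n$ can gain at most $1/n$ by construction. ∎
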